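\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Pc{\mathsf P}
\newcommand\Nat{\mathbb N}
\newcommand\Rp{\mathbb R_{\geq0}}
\newcommand\one{\mathbf 1}
\newcommand\U{\mathsf U}
\newcommand\To{\Rightarrow}
\newcommand\sem[1]{\llbracket#1\rrbracket}
\newcommand\pair[2]{\langle#1,#2\rangle}
\newcommand\supp{\operatorname{\mathsf{supp}}}
\newcommand\up{\mathord\uparrow}
\newcommand\Fix{\mathsf{fix}}
\newcommand\Case{\mathsf{case}}
\newcommand\If{\mathsf{if}}
\newcommand\Coin{\mathsf{coin}}
\newcommand\Skip{\mathsf{skip}}
\newcommand\Next{\mathsf{next}}
\renewcommand\phi{\varphi}
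\renewcommand\epsilon{\varepsilon}

\title{Termination probabilities from above\\ in probabilistic coherence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The termination probability of a higher-order probabilistic program
  is easy to approximate from below and hard to approximate from
  above. We prove that it can be computed to any precision for all
  programs of finitary probabilistic PCF whose recursive procedures
  take commands (terms of unit type, passed by name) as
  arguments. These programs may copy their arguments and nest
  recursive calls freely. Their probabilities can be transcendental,
  and Kleene iteration can need an Ackermannian number of steps to
  approach them. The proof rests on an attraction property of least
  fixed points which holds in every probabilistic coherence space. The
  class of recursion types is exact: at any other type, termination
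  probabilities can be discontinuous functions of a bias in
  $(0,1)$. As an application, we compute an expected execution time
  that Ehrhard singled out as difficult to bound from above.
\end{abstract}

\section*{Introduction}

The probability that a recursive program terminates is a least fixed
point, so unfolding the recursion gives lower bounds which converge to
it. To compute it, one also needs converging upper bounds. For
programs over finite data, the published results are of three kinds.
\begin{itemize}
\item \emph{Algebraic classes.} For recursive Markov chains and
  probabilistic pushdown automata, the probabilities solve a finite
  polynomial system and can be computed~\cite{EKM06,EY09,EKL10}. This
  extends to probabilistic higher-order recursion schemes (PHORS)
  which are affine~\cite{LMO22} or typable with bounded exponentials
  and a restricted use of unbounded ones~\cite{DFP26}. All these
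  results depend on algebraicity.
\item \emph{Upper bounds without a guarantee of convergence.}
  Kobayashi, Dal Lago and Grellois~\cite{KDG20} discretize the
  fixpoint equations of order-2 PHORS. Ehrhard~\cite{Ehr20} unfolds
  the recursion starting from a maximal error element. Both methods
  are sound, and neither comes with a completeness theorem.
\item \emph{Undecidability.} Almost sure termination is undecidable
  for PHORS of order~2~\cite{KDG20}. The same article asks whether
  termination probabilities can nevertheless be approximated.
\end{itemize}
The difficulty already shows in a small example of~\cite{Ehr22}. That
article expresses expected execution times as derivatives in
probabilistic coherence spaces (PCSs). It then considers a program
whose denotation is the least solution of
\begin{equation}\label{eq:example}
  \phi(u)=(1-q)\,u^2+q\,\phi(u)\,\phi(\phi(u))\,,
\end{equation}
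and leaves aside the problem of approximating $\phi'(1)$ from
above. The unknown of~\eqref{eq:example} is a function, which copies its
argument without bound and is applied to its own result.

\paragraph*{Contents}
Call a type \emph{flat} if it has the form $\U\To\cdots\To\U\To\iota_n$,
where $\U$ is the unit type and $\iota_n$ is a finite ground type. Our
main result (Theorem~\ref{th:programs}) is that the denotation of a
program whose recursions are at flat types is computable in the norm of
the model. Nothing is assumed about the non-recursive part of the
program, about the number of uses of arguments, or about almost sure
termination. This answers the approximation question of~\cite{KDG20}
positively for a class which contains the recursive Markov chains, the
stochastic indexed grammars and Equation~\eqref{eq:example}. To our
knowledge it is the first such result for a class of schemes with
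non-algebraic probabilities. The underlying
Theorem~\ref{th:systems} also allows affine arguments of any order.

The main tool is the \emph{local PCS} of~\cite{Ehr22}, which consists of
the directions in which a point can still be increased. We show that, in
any PCS, a least fixed point attracts the points which lie above it in
these directions, up to a bounded ratio
(Theorem~\ref{th:attraction}). At flat types, the unit ball itself
bounds the remaining directions. The two facts give a complete system of
finite certificates for upper bounds. No primitive recursive estimate
of the speed of Kleene iteration could replace this argument
(Proposition~\ref{prop:ackermann}).

We then compute derivatives and denotational distances, and
solve~\eqref{eq:example}: the program terminates almost surely exactly
when $q\leq1/9$, and $\phi'(1)$ is finite and computable for every
rational $q<1$. Last, we show that the flat types are exactly the
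recursion types at which termination probabilities depend computably,
or just continuously, on the biases of the coins
(Theorem~\ref{th:dichotomy}).

Several ingredients have precedents. Attraction by the extinction
probability is classical for branching processes~\cite{Moy62}. Inductive
upper bounds for finite polynomial systems are studied in~\cite{WK23},
and induction over several unfoldings in~\cite{BCK21}. The description
of higher-order programs by equations with composition is due
to~\cite{KDG20}.

\paragraph*{Notations}
We write $u^m=u_1^{m_1}\cdots u_k^{m_k}$ for $m\in\Nat^k$,
$\one=(1,\dots,1)$, and $e_a$ for the basis vector of index $a$. All
power series have non-negative coefficients, and $\supp g$ is the set of
exponents occurring in $g$. Two orders are used: $f\leq g$ compares
coefficients, and $f\sqsubseteq g$ compares values at all points of
$[0,1]^k$. The first implies the second. The $n$th iterate of a map $F$
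is $F^n$, or $F^{\circ n}$ when it could be confused with a power.

\section{Probabilistic coherence spaces}

\subsection{Basic definitions}

We recall what is needed from~\cite{DE11,EPT18,Ehr22}. A PCS $X$
consists of a countable \emph{web} $|X|$ and of a \emph{unit ball}
$\Pc X\subseteq\Rp^{|X|}$. The ball is equal to its bipolar for the
relation $\pair x{x'}=\sum_ax_ax'_a\leq1$, and
$0<\sup_{x\in\Pc X}x_a<\infty$ for each $a$. It is convex, downwards
closed and closed under suprema of increasing sequences. Its polar is
written $\Pc X^\perp$, and
$\|x\|_X=\sup_{x'\in\Pc X^\perp}\pair x{x'}$. The distance on $\Pc X$ is
\[
  \mathsf d_X(x,y)=\|x-x\wedge y\|_X+\|y-x\wedge y\|_X\,,
\]
where $\wedge$ is the coordinatewise minimum.

A \emph{morphism} from $X$ to $Y$ is a map $\Pc X\to\Pc Y$ whose
coordinates are power series in the $x_a$. These morphisms form a
cartesian closed category, with products $X\mathbin\&Y$ and function
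spaces $X\To Y$. Every morphism $F$ from $X$ to $X$ has a least fixed
point $\sup_nF^n(0)$. The PCS $1$ has a one-point web and the ball
$[0,1]$.

The \emph{local PCS} $X_x$ at $x\in\Pc X$ has as web the set of $a$ such
that $x+\epsilon e_a\in\Pc X$ for some $\epsilon>0$. Its ball is
$\{h\geq0\mid x+h\in\Pc X\}$.

\subsection{Local PCS and least fixed points}

The next result holds at all types. It transfers convergence from below
to convergence from above, by the convexity argument of Hadamard's three
circles theorem.

\begin{theorem}\label{th:attraction}
  Let $F$ be a morphism from $X$ to $X$ with least fixed point
  $\mu$. Let $0\leq h\leq\mu$ and $0<t<t_0$, and assume that
  $\mu+t_0h\in\Pc X$. Set $\theta=\log(1+t)/\log(1+t_0)<1$. Then
  $F^n(\mu+th)\geq\mu$ and, for all $x'\in\Pc X^\perp$,
  \[
    \pair{F^n(\mu+th)-\mu}{x'}\leq\pair{\mu-F^n(0)}{x'}^{1-\theta}\,.
  \]
  In particular $F^n(\mu+th)$ tends to $\mu$ coordinatewise, and
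  $\|F^n(\mu+th)-\mu\|_X\leq\|\mu-F^n(0)\|_X^{1-\theta}$.
\end{theorem}
\begin{proof}
  The first claim follows from monotonicity. Let $g=\mu-h\geq0$. For
  $0\leq z\leq1+t_0$ we have $g+zh\in\Pc X$, and
  \[
    \psi(z)=\pair{F^n(g+zh)}{x'}=\sum_{j\geq0}c_jz^j
  \]
  with $c_j\geq0$. We know that $\psi(1+t_0)\leq1$, that
  $\psi(1)=\pair\mu{x'}$ and that $c_0\geq\pair{F^n(0)}{x'}$. Hence
  $\sum_{j\geq1}c_j\leq\pair{\mu-F^n(0)}{x'}$. By H\"older's inequality,
  \[
    \psi(1+t)-\psi(1)\leq\sum_{j\geq1}c_j(1+t)^j
    =\sum_{j\geq1}c_j^{1-\theta}\bigl(c_j(1+t_0)^j\bigr)^\theta
    \leq\Bigl(\sum_{j\geq1}c_j\Bigr)^{1-\theta}.
  \]
  This is the announced inequality. Its right-hand side tends to $0$ by
  monotone convergence.
\end{proof}

\section{Finitary probabilistic PCF and flat systems}

\subsection{The language}

We use the call-by-name probabilistic PCF of~\cite{EPT18,Ehr22}, with
finite ground types in place of the integers:
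\begin{align*}
  \sigma,\tau&::=\iota_n\ (n\geq1)\mid\sigma\To\tau\\
  M,N&::=\underline i\mid\Omega^\sigma\mid\Coin(r)\mid
       \Case(M;N_0,\dots,N_{n-1})\mid x\mid\lambda x^\sigma M
       \mid M\,N\mid\Fix(M)\,.
\end{align*}
The type $\iota_n$ has the values $\underline0,\dots,\underline{n-1}$,
and $\Omega^\sigma$ diverges. For $0<r<1$, the term $\Coin(r):\iota_2$
gives $\underline0$ with probability $r$ and $\underline1$
otherwise. The $\Case$ construct evaluates $M:\iota_n$ once and selects a
branch. If $M:\sigma\To\sigma$, we call $\Fix(M):\sigma$ a
\emph{recursion at type} $\sigma$.

Terms of type $\U=\iota_1$ are \emph{commands}. We write $\Skip$ for
$\underline0:\U$, $M;N$ for $\Case(M;N)$, and $\If(M,N_0,N_1)$ for the
binary $\Case$.

The ball of $\sem{\iota_n}$ is the set of subprobability distributions on
$n$ points, so that $\sem\U=1$. One sets $\sem\Omega=0$,
$\sem{\Coin(r)}=(r,1-r)$ and
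$\sem{\Case(M;\vec N)}=\sum_i\sem M_i\sem{N_i}$, and $\Fix$ is the least
fixed point. By adequacy, if $M$ is closed and of ground type then
$\sem M_i$ is the probability that $M$ reduces to $\underline i$
(see~\cite{DE11,EPT18}, and~\cite{ET19} for finite types). The
\emph{termination probability} of $M$ is thus $\sum_i\sem M_i$.

A type is \emph{flat} if it is $\U\To\cdots\To\U\To\iota_n$, with
$k\geq0$ arguments. A term is \emph{flat} if all its recursions are at
flat types. Its other subterms may have any type.

\subsection{Flat systems}

Fix $k\in\Nat$ and a PCS $A$ with finite web $I$, and let
$X=(1\mathbin\&\cdots\mathbin\&1)\To A$, with $k$ copies of $1$. Since
$\one$ is the greatest point of $[0,1]^k$, an element of $\Pc X$ is a
family $f=(f_a)_{a\in I}$ of power series in $u_1,\dots,u_k$ such that
$f(\one)\in\Pc A$. Moreover $\|f\|_X=\|f(\one)\|_A$. We shall use the
equivalent quantity $|f|=\max_af_a(\one)$.

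\emph{Expressions} are given by
\[
  E::=0\mid c\mid u_l\mid E+E\mid E\cdot E\mid\mathsf f_a(E_1,\dots,E_k)
\]
where $c>0$ is a real constant and the $\mathsf f_a$, for $a\in I$, are
unknowns. Let $y=(y_a)_{a\in I}$ be any family of functions
$[0,1]^k\to\Rp$. We define $[E]_y:[0,1]^k\to\Rp$ in the obvious way,
truncating the arguments of unknowns:
\[
  [\mathsf f_a(E_1,\dots,E_k)]_y(u)
  =y_a\bigl(\min(1,[E_1]_y(u)),\dots,\min(1,[E_k]_y(u))\bigr)\,.
\]
A family $(E_a)_{a\in I}$ defines an operator
$F(y)=([E_a]_y)_{a\in I}$. It is a \emph{flat system over $A$} if, for
all $f\in\Pc X$,
\begin{enumerate}
\item $[E]_f(\one)\leq1$ whenever $E$ occurs as an argument of an
  unknown, and
\item $F(f)(\one)\in\Pc A$.
\end{enumerate}
By the first condition no truncation takes place on $\Pc X$, so $F(f)$
is obtained by substituting, adding and multiplying power series. By the
second, $F$ restricts to a morphism from $X$ to $X$. We call its least
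fixed point $\mu$ the \emph{least solution} of the system.

As input to an algorithm, $\Pc A$ is a polytope given by rational
inequalities. Each constant $c$ is given by rationals
$0<c_N^-\leq c\leq c_N^+$ which tend to $c$, with $c_N^-$
non-decreasing. For a rational constant one can take $c_N^\pm=c$.

\begin{example}
  The equation $f(u)=\frac12u+\frac12f(u^2)$ is a flat system over
  $1$. Its solution is the lacunary series
  $\sum_n2^{-n-1}u^{2^n}$. The value $f(1/2)$ is the termination
  probability of a flat term. It is transcendental by Mahler's
  theorem~\cite[Chapter~1]{Nis96}.
\end{example}

\begin{example}\label{ex:branching}
  Consider a branching process whose individuals carry a state in
  $\{1,\dots,k\}$ and a stack. According to its state and top symbol,
  an individual draws one of finitely many lists of children. Each
  child gets a state and a copy of the stack, with the top symbol
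  replaced by a word. Individuals with an empty stack disappear. This
  is a stochastic indexed grammar. Take an unknown
  $\mathsf f_{p,Z}(u)$ for each state $p$ and symbol $Z$, where $u_l$
  stands for the extinction probability of state $l$ on the stack below
  $Z$. Children are then multiplied, and pushed words are composed. The
  result is a flat system over a product of copies of $1$, and its least
  solution gives the extinction probabilities.
\end{example}

\subsection{From terms to systems}

\begin{lemma}\label{lem:translation}
  From a closed flat term $M$ of flat type, one can compute a flat
  system over a product of spaces $\sem{\iota_n}$ whose least solution
  has $\sem M$ as a component, up to dummy variables. Its constants are
  $1$ and the numbers $r$, $1-r$ for the coins $\Coin(r)$ of $M$.
\end{lemma}
\begin{proof}
  By $\eta$-expansion, we may assume that $\Omega$ and the branches of
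  every $\Case$ have ground type. Regard $\Case$ and $\Fix$ as
  constants and put $M$ in long $\beta\eta$-normal form. This preserves
  its denotation. Since the recursions are at flat types, the result is
  $\lambda\vec u\,B$ with $B$ in the grammar
  \[
    B::=\underline i\mid\Omega\mid\Coin(r)\mid u\mid\Case(B;\vec B)
    \mid f\,\vec B\mid\Fix(\lambda f\,\lambda\vec u\,B)\,\vec B\,.
  \]
  Here the \emph{parameters} $u$ are commands and the \emph{procedures}
  $f$ have flat types. Rename bound variables apart, and let
  $u_1,\dots,u_k$ be all the parameters. Treat $M$ itself as one more
  procedure. For each procedure $f$ with result type $\iota_n$, take
  unknowns $\mathsf f_0,\dots,\mathsf f_{n-1}$ of arity $k$, and a factor
  $\sem{\iota_n}$ in $A$.

  Translate each $B:\iota_n$ into an $n$-tuple of expressions. Values,
  $\Omega$, coins, parameters and $\Case$ are translated by their
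  semantic clauses. Both $f\,\vec B$ and
  $\Fix(\lambda f\cdots)\,\vec B$ become
  $(\mathsf f_i(E_1,\dots,E_k))_i$. In this tuple $E_l$ is the
  translation of the corresponding argument if $u_l$ is a parameter of
  $f$, and $E_l=u_l$ otherwise. The equations of $f$ are the
  translation of its body.

  By induction on $B$, if the unknowns range over $\Pc X$ then the
  translation of $B$ evaluates to a subprobability distribution at each
  point of $[0,1]^k$. So the system is flat. The translation is ordinary
  $\lambda$-lifting, and by Beki\'c's theorem the nested least fixed
  points of $M$ are the components of the simultaneous one.
\end{proof}

\section{Approximating from above}

In this section $F$ is a flat system over $A$, with least solution
$\mu$.

\subsection{Outline of the proof}

Let $S\subseteq I$ be the web of the local PCS $A_{\mu(\one)}$. We call
the coordinates in $S$ \emph{slack} and the others \emph{tight}. For a
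system which comes from a term, the tight coordinates are those of the
procedures which terminate almost surely when all parameters are
$\Skip$.

On a tight coordinate, a good lower bound leaves little room in the unit
ball, and so gives a good upper bound. On the slack coordinates we
multiply a lower bound by $1+t$, and we use
Theorem~\ref{th:attraction} to show that iterating $F$ brings it
strictly down. This is an inductive bound, which can be checked.

Two points need care. First, the functions involved may vanish, so the
inductive bound needs a \emph{relative} margin on the whole cube. We
obtain it from Dickson's lemma: every subset of $\Nat^k$ has finitely
many minimal elements. Second, we do not know $S$. The certificates will
be sound for every guess of $S$, so we can try them all.

Let $F_N^-$ and $F_N^+$ be the operators obtained by replacing each
constant $c$ with $c_N^-$ and $c_N^+$. Our lower bounds are
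\[
  x_N=(F_N^-)^N(0)\in\Pc X\,.
\]
They are computable families of rational polynomials, $x_N$ has the same
support as $F^N(0)$, and $x_N\leq x_{N+1}\leq\mu$. For fixed $n$ and
$N\geq n$ we have $x_N\geq(F_N^-)^n(0)$, and the right-hand side tends
to $F^n(0)$ with $N$. Hence $\sup_Nx_N=\mu$. By monotone convergence,
\begin{equation}\label{eq:below}
  |\mu-x_N|\to0\quad\text{and}\quad|\mu-F^n(0)|\to0\,.
\end{equation}

\subsection{Supports and relative errors}

For a power series $g$, let $\up g\subseteq\Nat^k$ be the upward closure
of $\supp g$. For a family $f$, let $\up f=(\up f_a)_{a\in I}$.

\begin{lemma}\label{lem:supports}
  For $f\in\Pc X$, the family $\up F(f)$ depends only on $\up f$. One
  can compute an integer $N_0$ such that $\up x_{N_0}=\up\mu$.
\end{lemma}
\begin{proof}
  There is no cancellation, so $\up(g+g')=\up g\cup\up g'$ and
  $\up(gg')=\up g+\up g'$. Write $nV$ for the sum of $n$ copies of $V$,
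  with $0V=\Nat^k$. Then
  \[
    \up\bigl(g(g_1,\dots,g_k)\bigr)
    =\bigcup_{m\in\supp g}\bigl(m_1\up g_1+\dots+m_k\up g_k\bigr)\,.
  \]
  The term of index $m$ shrinks when $m$ increases, so the union may be
  taken over $\up g$. This proves the first claim.

  The sequence $\up x_N=\up F^N(0)$ increases and its union is
  $\up\mu$. It is stationary by Dickson's lemma. By the first claim, it
  is constant as soon as two consecutive terms are equal. Such an
  equality can be tested, because the $x_N$ are polynomials.
\end{proof}

Let $w_a$ be the sum of the monomials $u^m$ for
$m\in\supp(x_{N_0})_a$, and fix $\kappa$ such that
$w\leq\kappa\,x_{N_0}$. If $m\in\up\mu_a$ then $u^m\leq w_a(u)$ on the
cube. So, for any family $h$ of power series such that $|h|<\infty$ and
$\supp h_a\subseteq\up\mu_a$ for all $a$, and for all $N\geq N_0$,
\begin{equation}\label{eq:dom}
  h_a\sqsubseteq h_a(\one)\,w_a\qquad\text{and}\qquad
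  h\sqsubseteq\kappa|h|\,x_N\sqsubseteq\kappa|h|\,\mu\,.
\end{equation}
Thus a small error in norm is a small relative error at every point. The
next lemma shows that $F$ keeps relative errors small.

\begin{lemma}\label{lem:perturb}
  Let $f\in\Pc X$ and $n\geq1$. Let $G$ be obtained from $F$ by
  multiplying each constant by a factor in $[1,1+\gamma]$, and let $y$
  be any family of functions $[0,1]^k\to\Rp$.
  \begin{enumerate}
  \item If $f\sqsubseteq y$ then $F^n(f)\sqsubseteq G^n(y)$.
  \item For each $\epsilon>0$ there is $\gamma>0$, depending only on
    $F$, $f$, $n$ and $\epsilon$, such that $y\sqsubseteq(1+\gamma)f$
    implies $G^n(y)\sqsubseteq(1+\epsilon)F^n(f)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since $F(f)\in\Pc X$, both claims follow by induction from the case
  $n=1$. In that case we argue by induction on expressions. Only the
  application of an unknown needs attention. Let $v,v'\in[0,1]^k$ be the
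  values of its truncated arguments, computed with $F,f$ and with $G,y$
  respectively.

  For the first claim, $v\leq v'$ and so
  $f_a(v)\leq f_a(v')\leq y_a(v')$.

  For the second claim, $y_a(v')\leq(1+\gamma)f_a(v')$. By inductive
  hypothesis $v'\leq(1+\eta)v$, where $\eta$ can be made as small as we
  wish by the choice of $\gamma$. So it suffices to show that
  $g=f_a$ satisfies $g(v')\leq(1+\epsilon)g(v)$ for small $\eta$,
  uniformly in $v$ and $v'$. We may assume $g\neq0$. Let $B$ be the
  finite set of minimal elements of $\supp g$. Let $d$ be their largest
  degree and $b>0$ their least coefficient. Write $g=g_0+g_1$, where
  $g_0$ collects the terms of degree at most $D$. Then
  \[
    g_0(v')\leq(1+\eta)^Dg(v)\,,\qquad
    g_1(v')\leq g_1(\one)\max_{m\in B}(v')^m
    \leq\frac{g_1(\one)}b(1+\eta)^dg(v)\,.
  \]
  Since $g(\one)<\infty$, we can choose $D$ to make $g_1(\one)/b$
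  small. We then choose $\eta$.
\end{proof}

\subsection{Slack and tight coordinates}

Let $\mu_S$ be equal to $\mu$ on $S$ and to $0$ elsewhere. The ball
$\Pc A$ is convex and downwards closed, and $S$ is finite. Hence there is
$t_0>0$ such that $\mu+t_0\mu_S\in\Pc X$.

\begin{lemma}\label{lem:slack}
  For each $t\in(0,t_0)$ there is $n\geq1$ such that
  $F^n(\mu+t\mu_S)\sqsubseteq(1+t/2)\,\mu$.
\end{lemma}
\begin{proof}
  Let $h_n=F^n(\mu+t\mu_S)-\mu$. By Theorem~\ref{th:attraction}
  and~\eqref{eq:below}, $h_n\geq0$ and $|h_n|\to0$. We have
  $\up(\mu+t\mu_S)=\up\mu$, so Lemma~\ref{lem:supports} gives
  $\up F^n(\mu+t\mu_S)=\up\mu$. Hence~\eqref{eq:dom} applies to $h_n$,
  and it suffices to take $n$ such that $\kappa|h_n|\leq t/2$.
\end{proof}

For $a\in I$, define the computable rational number
\[
  \delta_{N,a}=\max\{\delta\geq0\mid x_N(\one)+\delta e_a\in\Pc A\}\,.
\]

\begin{lemma}\label{lem:tight}
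  For all $a\in I$ and $N$, we have
  $\mu_a\sqsubseteq(x_N)_a+\delta_{N,a}w_a$. If $a\notin S$ then
  $\delta_{N,a}\to0$.
\end{lemma}
\begin{proof}
  Let $h=\mu-x_N$. The vector $x_N(\one)+h_a(\one)e_a$ is below
  $\mu(\one)$, so it belongs to $\Pc A$. Thus
  $h_a(\one)\leq\delta_{N,a}$, and the first claim follows from the
  first inequality of~\eqref{eq:dom}.

  The sequence $\delta_{N,a}$ decreases to some $\delta$. Then
  $x_N(\one)+\delta e_a\in\Pc A$ for all $N$, hence
  $\mu(\one)+\delta e_a\in\Pc A$. If $a\notin S$ this forces
  $\delta=0$.
\end{proof}

\subsection{Certificates}

Consider a tuple $(R,t,n,N)$, where $R\subseteq I$, $t>0$ is rational,
$n\geq1$ and $N\geq N_0$. It determines the polynomials
\[
  y_a=
  \begin{cases}
    (1+t)(x_N)_a&\text{if }a\in R\,,\\
    (x_N)_a+\delta_{N,a}w_a&\text{if }a\notin R\,.
  \end{cases}
\]
We call the tuple a \emph{certificate} if
\begin{equation}\label{eq:cert}
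  (F_N^+)^n(y)_a\sqsubseteq y_a\qquad\text{for all }a\in R\,.
\end{equation}
Both sides of~\eqref{eq:cert} are built from rational polynomials by
composition and $\min$. So~\eqref{eq:cert} is a first-order sentence over
the ordered field of reals, and it is decidable by Tarski's
theorem~\cite{Tar51}.

\begin{lemma}[Soundness]\label{lem:sound}
  For every certificate, $\mu\sqsubseteq y$.
\end{lemma}
\begin{proof}
  We prove $F^{jn}(0)\sqsubseteq y$ by induction on $j$. The case $j=0$
  is clear. If $a\notin R$ then
  $F^{(j+1)n}(0)_a\sqsubseteq\mu_a\sqsubseteq y_a$ by
  Lemma~\ref{lem:tight}. If $a\in R$ then
  $F^n(F^{jn}(0))_a\sqsubseteq(F_N^+)^n(y)_a\sqsubseteq y_a$, by
  Lemma~\ref{lem:perturb}(1) and~\eqref{eq:cert}.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
  For each rational $t\in(0,t_0)$ there is $n$ such that $(S,t,n,N)$ is
  a certificate for all large enough $N$.
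\end{lemma}
\begin{proof}
  Let $f=\mu+t\mu_S$, and take $n$ as in Lemma~\ref{lem:slack}. Choose
  $\epsilon>0$ such that $(1+\epsilon)^2(1+t/2)\leq1+t$. Take $\gamma$
  as in Lemma~\ref{lem:perturb}(2) for $f$, $n$ and $\epsilon$. For large
  $N$ the following three facts hold.
  \begin{itemize}
  \item Each constant satisfies $c_N^+\leq(1+\gamma)c$.
  \item We have $y\sqsubseteq(1+\gamma)f$. Indeed $y_a\leq f_a$ for
    $a\in S$. For $a\notin S$ we have
    $y_a\leq(1+\kappa\delta_{N,a})f_a$, and $\delta_{N,a}\to0$.
  \item We have $\mu\sqsubseteq(1+\epsilon)x_N$. This follows
    from~\eqref{eq:below} and from~\eqref{eq:dom} applied to $\mu-x_N$.
  \end{itemize}
  Therefore
  \[
    (F_N^+)^n(y)\sqsubseteq(1+\epsilon)F^n(f)
    \sqsubseteq(1+\epsilon)(1+t/2)\,\mu\sqsubseteq(1+t)\,x_N\,,
  \]
  and the last family coincides with $y$ on $S$.
\end{proof}

We can now prove the main results.

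\begin{theorem}\label{th:systems}
  There is an algorithm which, given a flat system with least solution
  $\mu$ and a rational $\epsilon>0$, returns a family $x\leq\mu$ of
  rational polynomials such that $|\mu-x|\leq\epsilon$.
\end{theorem}
\begin{proof}
  Compute $N_0$ and $w$. Enumerate the tuples $(R,t,n,N)$ until one is a
  certificate and satisfies $y_a(\one)-(x_N)_a(\one)\leq\epsilon$ for
  all $a$. Then return $x_N$. The answer is correct by
  Lemma~\ref{lem:sound}.

  To see that the search stops, take $R=S$ and a rational
  $t\in(0,t_0)$ with $t|\mu|\leq\epsilon$. By
  Lemma~\ref{lem:complete}, there is $n$ for which every large $N$ gives
  a certificate. The gap is at most $t|\mu|$ on $S$. Outside $S$ it is
  $\delta_{N,a}w_a(\one)$, which tends to $0$.
\end{proof}

Together with Lemma~\ref{lem:translation}, this gives the statement for
programs.

\begin{theorem}\label{th:programs}
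  There is an algorithm which, given a closed flat term $M$ of flat type
  $\sigma$ and a rational $\epsilon>0$, returns a finitely supported
  rational $x\leq\sem M$ such that
  $\|\sem M-x\|_{\sem\sigma}\leq\epsilon$. In particular, the termination
  probability of a closed flat term of ground type is computable to any
  precision. The biases may be rational, or arbitrary reals of $(0,1)$
  given by approximations.
\end{theorem}

\begin{remark}
  Theorem~\ref{th:systems} allows any rational polytope as $\Pc A$. This
  covers every PCS built from $1$ by $\otimes$, $\multimap$, $\&$ and
  $\oplus$, and an affine argument of such a type $B$ is a linear
  argument of type $1\mathbin\&B$. So the theorem also applies to
  recursive procedures which take freely duplicable commands together
  with affine arguments of any order, as long as the types of the latter
  contain no exponential. For $k=0$ one recovers finite polynomial
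  systems such as those of~\cite{DFP26}.
\end{remark}

\subsection{The speed of Kleene iteration}

Slack and tight coordinates behave very differently. In the absence of
non-zero tight coordinates, convergence is geometric. For a term, this
means that if no procedure terminates almost surely then, conditioned on
termination, the depth of recursion has an exponential tail.

\begin{corollary}\label{cor:geometric}
  If $\mu=\mu_S$, there is $n$ such that
  $(1-2^{-j})\,\mu\sqsubseteq F^{jn}(0)$ for all $j$.
\end{corollary}
\begin{proof}
  Take $t$ and $n$ as in Lemma~\ref{lem:slack}. For fixed $a$ and $u$,
  the function $z\mapsto F^n(z\mu)_a(u)$ is convex on $[0,1+t]$. Its
  value at $1$ is $\mu_a(u)$, and its slope between $1$ and $1+t$ is at
  most $\mu_a(u)/2$. Hence $\frac{1+z}2\,\mu\sqsubseteq F^n(z\mu)$ for
  $0\leq z\leq1$. We conclude by induction on $j$, using
  Lemma~\ref{lem:perturb}(1).
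\end{proof}

On tight coordinates convergence can be extremely slow. Let
$\alpha_1(n)=2n$ and $\alpha_{i+1}(n)=\alpha_i^{\circ n}(1)$ be the
Ackermann functions. Recall that $i\mapsto\alpha_i(3)$ has no primitive
recursive upper bound.

\begin{proposition}\label{prop:ackermann}
  For $i\geq1$, consider the flat system $F$ given by
  \[
    g_0(u)=u^4\,,\qquad
    g_{l+1}(u)=\tfrac12g_l(u)+\tfrac12g_{l+1}(g_l(u))\quad(0\leq l<i)\,.
  \]
  Its least solution satisfies $g_i(1)=1$, but $F^N(0)_i(1)\geq31/32$
  implies $2^{N+1}\geq\alpha_i(3)-4$.
\end{proposition}
\begin{proof}
  The least solution is $g_{l+1}=\sum_{j\geq1}2^{-j}g_l^{\circ j}$. Hence
  $g_l(1)=1$ and $g_l(u)\leq u$. Let $\omega_l(s)=1-g_l(1-s)$. This
  function is increasing and $\omega_l(s)\geq s$, so
  $\omega_{l+1}(s)\geq2^{1-j}\omega_l^{\circ j}(s)$ for all $j\geq1$. We
  claim that
  \[
    \omega_l\bigl(2^{-\alpha_l(n)-1}\bigr)\geq2^{-n-1}
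    \qquad(l,n\geq1)\,.
  \]
  For $l=1$, use
  $\omega_0^{\circ j}(4^{-j})=1-(1-4^{-j})^{4^j}\geq1/2$ with
  $j=n+1$. If the claim holds for $l$, then applying it $n$ times gives
  $\omega_l^{\circ n}(2^{-\alpha_{l+1}(n)-1})\geq1/4$. Taking $j=n$ gives
  the claim for $l+1$.

  In particular $g_i(1-s)\leq15/16$ for $s=2^{-\alpha_i(3)-1}$. The
  polynomial $x=F^N(0)_i$ has degree at most $4^{2^N}$, and $x\leq
  g_i$. So $x(1)\leq15/16+s\,4^{2^N}$. If $x(1)\geq31/32$, this gives
  $4^{2^N}\geq2^{\alpha_i(3)-4}$.
\end{proof}

\section{Application to derivatives and distances}

By~\cite{Ehr22}, the expected number of uses of an argument,
conditioned on termination, is a logarithmic derivative of the
denotation. The same article bounds tamed observational distances by the
distance of the model. We can now compute this distance, and these
derivatives away from the boundary.

\begin{corollary}\label{cor:derivatives}
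  Let $M$ and $M'$ be closed flat terms of the same flat type
  $\sigma$. One can compute to any precision the distance
  $\mathsf d_{\sem\sigma}(\sem M,\sem{M'})$, the value of $\sem M$ at any
  given $u\in[0,1]^k$, and the derivative $\partial\sem M/\partial u_l$
  at any given $u$ such that $u_l<1$.
\end{corollary}
\begin{proof}
  Let $x$ and $x'$ be returned by Theorem~\ref{th:programs} for $M$ and
  $M'$. Then $\mathsf d_{\sem\sigma}(x,x')$ is within $2\epsilon$ of the
  distance, and $x(u)$ is within $\epsilon$ of $\sem M(u)$. Since
  $mv^{m-1}\leq1/(1-v)$ for $0\leq v<1$, the derivative of $x$ is within
  $\epsilon/(1-u_l)$ of that of $\sem M$.
\end{proof}

We return to Equation~\eqref{eq:example}, a flat system over $1$. The
expected number of uses asked for in~\cite{Ehr22} is $\phi'(1)/\phi(1)$,
so the derivative is needed on the boundary.

\begin{proposition}\label{prop:example}
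  Let $0\leq q<1$, let $\phi$ be the least solution
  of~\eqref{eq:example}, and let $a=\phi(1)$.
  \begin{enumerate}
  \item If $q\leq1/9$, then $a=1$ and
    $\phi'(1)=4\big/\bigl(1+\sqrt{(1-9q)/(1-q)}\bigr)$.
  \item If $q>1/9$, then $0<a<1$, the number
    $\lambda=q(\phi(a)+a\phi'(a))$ is less than $1$, and
    $\phi'(1)=2(1-q)/(1-\lambda)$.
  \end{enumerate}
  Hence $\phi'(1)/\phi(1)$ is finite, and it is computable from the
  rational $q$ to any precision.
\end{proposition}
\begin{proof}
  Let $F$ be the operator of~\eqref{eq:example}, and let
  $\phi_n=F^n(0)$. Note that $a=1-q+qa\phi(a)\geq1-q>0$. Differentiating
  \eqref{eq:example} at $u<1$ gives
  \begin{equation}\label{eq:diff}
    \phi'(u)=2(1-q)u
    +q\,\phi'(u)\bigl(\phi(\phi(u))+\phi(u)\phi'(\phi(u))\bigr)\,.
  \end{equation}
  If $a=1$, it follows that $\phi'(1)$ is a solution in $[0,\infty]$ of
  \begin{equation}\label{eq:quadratic}
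    D=2(1-q)+q(D+D^2)\,,
  \end{equation}
  whose discriminant is $(1-q)(1-9q)$.

  (1) The number $D\leq4$ in the statement is the least solution
  of~\eqref{eq:quadratic}. We have
  $\phi_{n+1}'(1)\leq2(1-q)+q(\phi_n'(1)+\phi_n'(1)^2)$. So
  $\phi_n'(1)\leq D$ by induction, and $\phi'(1)\leq D$. Let $s=1-a$. Then
  $1-\phi(a)\leq s+Ds$, and therefore
  \[
    s=q(1-a\phi(a))\leq q(2+D)s\leq\tfrac23s\,.
  \]
  Thus $a=1$, and $\phi'(1)=D$ by minimality of $D$.

  (2) Suppose that $a=1$. Equation~\eqref{eq:quadratic} has no finite
  solution, so $\phi'(1)=\infty$. Hence $q(1-\phi(1-s))\geq s$ for some
  $s\in(0,1)$. If $\phi_n(1)\leq1-s$ then
  $\phi_{n+1}(1)\leq1-q+q\phi(1-s)\leq1-s$. By induction $a\leq1-s$, a
  contradiction. So $a<1$.

  Let $f\geq\phi$ be in the unit ball, with $f(1)=a+\epsilon$. By
  convexity of $v\mapsto v\phi(v)$,
  \[
    F(f)(1)\geq1-q+q(a+\epsilon)\phi(a+\epsilon)\geq a+\lambda\epsilon\,.
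  \]
  Hence $F^n((1+t)\phi)(1)\geq a+\lambda^nta$ for small $t>0$. By
  Theorem~\ref{th:attraction} the left-hand side tends to $a$, so
  $\lambda<1$. Letting $u$ tend to $1$ in~\eqref{eq:diff} gives the
  formula. Finally $a$, $\phi(a)$ and $\phi'(a)$ are computable by
  Corollary~\ref{cor:derivatives}, because $a<1$.
\end{proof}

\section{Recursion at other types}

The proof of Theorem~\ref{th:systems} uses the greatest point $\one$ of
the cube. A Boolean argument ranges instead over a simplex, which has a
continuum of maximal points. Even~\eqref{eq:below} then fails: for
$f(c)=c_0+c_1f(c)$, every Kleene iterate is at distance $1$ from the
least solution. We show that this is not an accident of the method.

Write $M(r)$ for a closed term of ground type in which some coins have
the indeterminate bias $r$, the other biases being rational. Let
$P_M(r)$ be its termination probability. Probability
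amplification~\cite{Ehr22} gives discontinuities at $r=0$, where an
outcome becomes impossible. The discontinuities below occur at
$r=1/2$. The first one follows the idea of the sequential tests of power
one~\cite{Rob70}.

\begin{lemma}\label{lem:discont}
  For each of the types $\iota_2\To\U$ and $(\U\To\U)\To\U$, there is a
  term $M(r)$ with a single recursion, at that type, such that $P_M$ is
  discontinuous at $1/2$.
\end{lemma}
\begin{proof}
  For the first type, let
  $\Next(c)=\If(\Coin(r),\If(c,\underline0,c),\underline1)$ and
  \[
    M(r)=\Fix\Bigl(\lambda f\,\lambda c\;
    \If\bigl(c,\ \If(c,\Skip,f\,\Next(c)),\ f\,\Next(c)\bigr)\Bigr)\,
    \Coin(1/2)\,.
  \]
  The $n$th argument of $f$ is a coin of bias $p_n$, where $p_0=1/2$ and
  $p_{n+1}=rp_n(2-p_n)$. Hence $P_M(r)=1-\prod_n(1-p_n^2)$. If $r>1/2$
  then $p_n\geq\min(1/2,2-1/r)>0$ for all $n$, so $P_M(r)=1$. If $r=1/2$
  then $1/p_{n+1}\geq1/p_n+1/2$, so $p_n\leq2/(n+4)$. The product is then
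  positive, and $P_M(1/2)<1$.

  For the second type, let
  $K=\lambda u\,\If(\Coin(r),(u;u),\Skip)$, let $g'$ abbreviate
  $\lambda u\;g\,(K\,u)$, and let
  \[
    M(r)=\Fix\bigl(\lambda h\,\lambda g\;(g\,(h\,g');\ g\,(h\,g'))\bigr)\,
    (\lambda u\,u)\,.
  \]
  Let $g_n$ be the $n$th iterate of $u\mapsto ru^2+1-r$. Then
  $P_M(r)=v_0$, where $(v_n)$ is the least solution in $[0,1]^\Nat$ of
  $v_n=g_n(v_{n+1})^2$. By convexity,
  $1-v_n\leq2(2r)^n(1-v_{n+1})$. If $r<1/2$ the product of these factors
  tends to $0$, so $P_M(r)=1$.

  If $r=1/2$, an induction on $n$ gives
  $s-ns^2/2\leq1-g_n(1-s)\leq s$. It follows that
  \[
    1-g_n(1-s)^2\geq2s\bigl(1-(n+1)s/2\bigr)\,.
  \]
  Let $s_n=\frac12(2/3)^n$. Then $(n+1)s_{n+1}\leq1/2$, so
  $1-g_n(1-s_{n+1})^2\geq\frac32s_{n+1}=s_n$. Thus $(1-s_n)$ is a
  pre-fixed point of the equations, and $P_M(1/2)\leq1/2$.
\end{proof}

\begin{theorem}\label{th:dichotomy}
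  For a type $\sigma$, the following are equivalent.
  \begin{enumerate}
  \item The type $\sigma$ is flat.
  \item For every $M(r)$ whose recursions are all at type $\sigma$, the
    function $P_M$ is computable on $(0,1)$, the real $r$ being given by
    approximations.
  \item For every such $M(r)$, the function $P_M$ is continuous on
    $(0,1)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Theorem~\ref{th:programs} shows that (1) implies (2). Computable real
  functions are continuous, so (2) implies (3).

  Write $\tau\lhd\sigma$ if there are closed recursion-free terms
  $J:\tau\To\sigma$ and $R:\sigma\To\tau$ such that $R\circ J$ denotes
  the identity. This relation is a preorder, compatible with $\To$ on
  both sides. We have $\iota_m\lhd\iota_n$ for $m\leq n$. We also have
  $\tau\lhd(\rho\To\tau)$, by adding a dummy argument and supplying
  $\Omega$ for it. In particular $\U\lhd\tau$ for every $\tau$.

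  Suppose that $\sigma=\sigma_1\To\cdots\To\sigma_k\To\iota_n$ is not
  flat, so that some $\sigma_j$ differs from $\U$. Then
  $(\sigma_j\To\U)\lhd\sigma$, and either $\iota_2\lhd\sigma_j$ or
  $(\U\To\U)\lhd\sigma_j$. So one of the two types $\tau$ of
  Lemma~\ref{lem:discont} satisfies $\tau\lhd\sigma$. By the rolling rule
  for least fixed points, a recursion $\Fix(N)$ at type $\tau$ has the
  same denotation as $R\,(\Fix(J\circ N\circ R))$, whose recursion is at
  type $\sigma$. Hence (3) fails.
\end{proof}

\section{Conclusion}

In~\cite{Ehr22} the local PCS is the domain on which derivatives are
finite. We have used it to separate the directions in which a least
fixed point attracts from above from those in which the unit ball
already bounds it. At flat types this gives a complete method for upper
bounds, with no algebraicity assumption and no prior decision of almost
sure termination.

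The results have three limits. First, our algorithm goes through Kleene
iterates, so by Proposition~\ref{prop:ackermann} its running time is not
primitive recursive. We do not know whether the problem itself has an
elementary algorithm. Second, we compute derivatives on the boundary of
the cube only for Equation~\eqref{eq:example}, and not for all flat
systems. Third, the negative part of Theorem~\ref{th:dichotomy} concerns
real biases. It makes no claim about terms at other types whose biases
are all rational.

\end{document}
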